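\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{indentfirst}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Distribution of real algebraic integers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Koleda's asymptotic formula for the
number of real algebraic integers of degree $n$ and na\"{\i}ve height at most $Q$
in an arbitrary interval, with the same uniform remainder term.
The method is to solve the equation $p(t)=0$ for one coefficient of $p$ at a time.
The constant term is suited to bounded roots, and the coefficient of $x^{n-1}$
to large ones. All degrees $n\ge 2$ are treated together.
\end{abstract}

\section{Introduction and main results}

\subsection{Basic definitions}

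The \emph{height} $H(p)$ of a real polynomial $p$ is the largest absolute value of
its coefficients. An \emph{algebraic integer of degree $n$} is a root of an
irreducible monic polynomial $p\in\mathbb{Z}[x]$ of degree $n$, and its height is
$H(p)$. For an interval $I\subseteq\mathbb{R}$, bounded or not, $\Omega_n(Q,I)$
counts the algebraic integers in $I$ that have degree $n$ and height at most $Q$.

Throughout, $n\ge 2$ is fixed, and the constants implied by $O(\cdot)$ and $\ll$
depend on $n$ alone. We put $\ell(2)=1$, and $\ell(n)=0$ for $n\ge 3$.
The indicator of a condition is written $\ind\{\cdot\}$, and $N_I(p)$ is the number
of distinct roots of $p$ in $I$. The letter $C$ stands for the cube $[-1,1]^{n-1}$,
with points $\bu=(u_1,\dots,u_{n-1})$. Finally,
\begin{equation}\label{eq-phi}
\phi_{n-1}(t)=\int_C \Bigl|\sum_{k=1}^{n-1} k u_k t^{k-1}\Bigr|\;
\ind\Bigl\{\Bigl|\sum_{k=1}^{n-1} u_k t^k\Bigr|\le 1\Bigr\}\,d\bu .
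\end{equation}
The substitution $u_k\mapsto(-1)^k u_k$ shows that this function is even.

\subsection{Background}

Koleda \cite{KolNumbers} proved that the real algebraic numbers of degree $n-1$,
ordered by height, have a limit density proportional to $\phi_{n-1}$.
G\"otze, Koleda and Zaporozhets \cite{GKZ1,GKZ2} extended this to tuples of
conjugate numbers. They combine lattice point estimates with formulas for the mean
number of zeros of a random polynomial, a subject that goes back to Kac~\cite{Kac}.

Algebraic integers bring an extra difficulty. After scaling to height at most~$1$,
their minimal polynomials have the small leading coefficient $\xi=Q^{-1}$. The
density of roots therefore depends on $Q$, and a positive share of its mass escapes
to infinity. Koleda resolved this in \cite{KolIntegers}, in two stages.
He first derives an integral $\omega_n(\xi,t)$ for the density, using Davenport's
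lattice point theorem \cite{Dav}, a Jacobian computed as a resultant, and a bound
for the measure of polynomials with two close roots. He then splits this integral
over three polytopes and studies how they vary with $t$ and $\xi$
\cite[Lemmas 7--13]{KolIntegers}. The second stage requires $n\ge3$, and the
quadratic case is taken from a separate paper.

\subsection{Main results}

Our purpose is a simpler proof of the main theorem of \cite{KolIntegers}.

\begin{theorem}[{\cite[Theorem 2]{KolIntegers}}]\label{thm-main}
Let $n\ge2$. For every real $Q\ge 36$ and every interval $I\subseteq\mathbb{R}$,
\[
\Omega_n(Q,I)=Q^n\int_I\widetilde\omega_n(Q^{-1},t)\,dt
+O\bigl(Q^{n-1}(\ln Q)^{\ell(n)}\bigr),
\]
where
\begin{equation}\label{eq-tilde}
\widetilde\omega_n(\xi,t)=
\begin{cases}
\phi_{n-1}(t)+2^{n-2}\xi^2t^2, & |t|\le\xi^{-1/2},\\
2^{n-1}\xi, & \xi^{-1/2}<|t|<\xi^{-1}+1,\\
0, & |t|\ge\xi^{-1}+1.
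\end{cases}
\end{equation}
\end{theorem}

For completeness we also recover the companion formula for the whole line.

\begin{theorem}[{\cite[Theorems 3 and 7]{KolIntegers}}]\label{thm-total}
As $Q\to\infty$,
\[
\frac{\Omega_n(Q,\mathbb{R})}{(2Q)^n}
=2^{-n}\int_{\mathbb{R}}\phi_{n-1}(t)\,dt+1-\frac{4}{3\sqrt Q}+r_n(Q),
\]
where $r_n(Q)=O(Q^{-1})$ for $n\ge3$ and, for integer $Q$,
\[
r_2(Q)=-\frac{\ln Q}{Q}+\frac{2(1-\gamma)}{Q}+O(Q^{-3/2}),
\]
with $\gamma$ denoting Euler's constant.
\end{theorem}

{\sc Remark 1.}
Two things shorten the proof of Theorem \ref{thm-main}. First, one lemma on
piecewise monotone functions of one variable gives both the lattice point estimate
and the density. Second, that lemma lets us solve for any coefficient. Solving for
the coefficient of $x^{n-1}$ gives an integral which, for $t$ outside three intervals
of bounded length, runs over either the whole cube or the empty set. No polytopes
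then need to be studied, and \eqref{eq-tilde} comes from evaluating
$\int_{-1}^1|c-u|\,du$.

\medskip

{\sc Remark 2.}
From \cite{KolIntegers} we keep the function $\omega_n$ and the plan of comparing it
with $\widetilde\omega_n$ in $L^1$, with three short exceptional intervals.
Identity \eqref{eq-indicatrix} below is an elementary case of Banach's indicatrix
formula \cite{Banach}, and its averaged form is a formula of Kac--Rice type.
Passing from a sum to an integral one coordinate at a time is the idea behind
\cite{Dav}. Lemma \ref{lm-red} and its proof are classical; see
\cite{Waerden,Chela}. Everything needed for Theorem~\ref{thm-main} is proved here.

\subsection{Outline of the paper}

Two elementary lemmas make up Section \ref{sec-aux}. In Section \ref{sec-density}
they yield the counting formula, with two expressions for its density.
Section \ref{sec-proof} compares that density with \eqref{eq-tilde} and completes
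the proofs.

\section{Preliminary lemmas}\label{sec-aux}

\begin{lemma}\label{lm-line}
Let $I\subseteq(0,\infty)$ be an interval, $R>0$ and $0\le k\le n-1$. Let $q$ be a
nonzero real polynomial of degree at most $n$ with no term in $x^k$, and put
$f(t)=t^{-k}q(t)$. Then
\begin{align}
\int_{-R}^{R}N_I(q+yx^k)\,dy&=\int_I|f'(t)|\,\ind\{|f(t)|\le R\}\,dt,
\label{eq-indicatrix}\\
\sum_{y\in\mathbb{Z},\ |y|\le R}N_I(q+yx^k)&=\int_{-R}^{R}N_I(q+yx^k)\,dy+O(1).
\label{eq-sum}
\end{align}
\end{lemma}

\begin{proof}
The polynomial $t^{k+1}f'(t)=tq'(t)-kq(t)$ is nonzero and has degree at most $n$.
So $I$ is a disjoint union of at most $n+1$ intervals $J$ on which $f$ is strictly
monotone. The polynomial $q+yx^k$ has one root in $J$ if $-y\in f(J)$, and none
otherwise. Hence $J$ contributes the length of the interval $f(J)\cap[-R,R]$ to each
side of \eqref{eq-indicatrix}. To the sum in \eqref{eq-sum} it contributes the number
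of integers in that interval, which differs from the length by at most $1$.
\end{proof}

\begin{lemma}\label{lm-red}
For $Q\ge2$, there are $O(Q^{n-1}(\ln Q)^{\ell(n)})$ reducible monic polynomials in
$\mathbb{Z}[x]$ of degree $n$ and height at most $Q$.
\end{lemma}

\begin{proof}
Such a polynomial is a product $p_1p_2$ of monic integer polynomials of degrees $k$
and $n-k$, where $1\le k\le n/2$. On the compact set of pairs of real polynomials of
height $1$ and degree at most $n$, the height of the product has a positive minimum.
By homogeneity, $H(p_1)H(p_2)\ll H(p_1p_2)\le Q$.
Given $m=H(p_1)\ll Q$, there are $O(m^{k-1})$ choices of $p_1$ and
$O((Q/m)^{n-k})$ choices of $p_2$. So each $k$ contributes
\[
\ll Q^{n-k}\sum_{1\le m\ll Q}m^{2k-n-1}.
\]
This is $O(Q^{n-1}(\ln Q)^{\ell(n)})$ for $k=1$, and $O(Q^{n-2}\ln Q)$ for $k\ge2$.
\end{proof}

\section{Approaching Theorem \ref{thm-main}}\label{sec-density}

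For $\xi\ge0$, $t>0$ and $\bu\in C$, put
\[
g(t)=\xi t^n+\sum_{k=1}^{n-1}u_kt^k,\qquad
h(t)=\xi t+\sum_{k=1}^{n-1}u_kt^{-k},
\]
and define
\begin{align*}
\omega_n(\xi,t)&=\int_C|g'(t)|\,\ind\{|g(t)|\le1\}\,d\bu,\\
\omega_n^*(\xi,t)&=\int_C|h'(t)|\,\ind\{|h(t)|\le1\}\,d\bu .
\end{align*}
In particular, $\omega_n(0,t)=\phi_{n-1}(t)$.

\begin{theorem}\label{thm-density}
A) For each $\xi\ge0$, we have $\omega_n(\xi,t)=\omega_n^*(\xi,t)$ for almost all
$t>0$.

B) For $Q\ge2$ and every interval $I\subseteq(0,\infty)$,
\[
\Omega_n(Q,I)=Q^n\int_I\omega_n(Q^{-1},t)\,dt
+O\bigl(Q^{n-1}(\ln Q)^{\ell(n)}\bigr).
\]
\end{theorem}

\begin{proof}
\textbf{Part A.} For an interval $I\subseteq(0,\infty)$, let
\[
V(\xi,I)=\int_{[-1,1]^n}N_I(\xi x^n+a_{n-1}x^{n-1}+\dots+a_0)\,da_0\dots da_{n-1}.
\]
The integrand is at most $n$, except at the zero polynomial. It is measurable, since
each set $\{N_I\ge m\}$ is a projection of a $\sigma$-compact set.

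Integrate first in $a_k$, by \eqref{eq-indicatrix} with $R=1$. (The excluded case
$q=0$ is a null set.) After renaming the other $n-1$ coefficients, we have $f=g$ for
$k=0$ and $f=h$ for $k=n-1$. Fubini's theorem gives
\begin{equation}\label{eq-V}
\int_I\omega_n(\xi,t)\,dt=V(\xi,I)=\int_I\omega_n^*(\xi,t)\,dt .
\end{equation}
As $I$ is arbitrary, Part A follows.

\textbf{Part B.} By Lemma \ref{lm-red}, up to the stated error $\Omega_n(Q,I)$ equals
\[
\sum_{|a_0|\le Q}\cdots\sum_{|a_{n-1}|\le Q}N_I(x^n+a_{n-1}x^{n-1}+\dots+a_0),
\]
the sums being over integers. Use \eqref{eq-sum} to replace these $n$ sums, one after
another, by integrals over $[-Q,Q]$. Each replacement costs $O(Q^{n-1})$, because
the error in \eqref{eq-sum} is uniform in the other $n-1$ coefficients, whether they
are integers or not. Dividing the polynomial by $Q$ shows that the final integral is
$Q^nV(Q^{-1},I)$. Now apply \eqref{eq-V}.
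\end{proof}

\section{Proving Theorems \ref{thm-main} and \ref{thm-total}}\label{sec-proof}

Let $Q\ge36$ and $\xi=Q^{-1}$. Our exceptional set is
\[
E=\bigl\{t>0:\ \min\bigl(t,\,|t-\sqrt Q|,\,|t-Q|\bigr)<6\bigr\},
\]
whose measure is at most $30$. Write
\begin{equation}\label{eq-h}
h(t)=\xi t+Z,\qquad t^2h'(t)=\xi t^2-Y-u_1,
\end{equation}
where $Z=\sum_{k=1}^{n-1}u_kt^{-k}$ and $Y=\sum_{k=2}^{n-1}ku_kt^{1-k}$
(so $Y=0$ if $n=2$). The quantity $Y$ does not involve $u_1$ and has mean zero
on $C$. For $t\ge6$,
\begin{equation}\label{eq-YZ}
|Z|\le\frac1{t-1}<\frac3t,\qquad
|Y|\le\frac1t\sum_{k\ge2}k\,6^{2-k}=\frac{66}{25\,t}<\frac3t .
\end{equation}

\subsection{The density outside the exceptional set}

\begin{lemma}\label{lm-out}
For almost all $t\in(0,\infty)\setminus E$, we have
$\omega_n(\xi,t)=\widetilde\omega_n(\xi,t)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-density}A, we may compute $\omega_n^*$ in place of $\omega_n$.
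Let $T$ be $Q$ or $\sqrt Q$. Both $t$ and $d=|t-T|$ are at least $6$, so
$|t/T-1|\ge d/(t+d)\ge 6/(t+6)\ge3/t$. With \eqref{eq-YZ}, this gives
\[
|\xi t-1|>|Z|,\qquad |\xi t^2-1|>|Y|\qquad\text{for all }\bu\in C.
\]
By the first inequality, the condition $|h(t)|\le1$ holds nowhere on $C$ if $t>Q$,
and everywhere on $C$ if $t<Q$.

a) Let $t>Q$. Then $\omega_n^*(\xi,t)=0$. This agrees with \eqref{eq-tilde}, since
$t\ge Q+6$.

b) Let $\sqrt Q<t<Q$. Then $\xi t^2-Y>1$, so $h'(t)>0$ on $C$ and
\[
\omega_n^*(\xi,t)=\int_C h'(t)\,d\bu=2^{n-1}\xi .
\]

c) Let $t<\sqrt Q$. Then $c=\xi t^2-Y$ satisfies $|c|<1$, so the mean of $|c-u_1|$
over $u_1\in[-1,1]$ is $(1+c^2)/2$. Since $Y$ has mean zero,
\[
\omega_n^*(\xi,t)=\frac1{2t^2}\int_C(1+c^2)\,d\bu
=\frac1{2t^2}\int_C(1+Y^2)\,d\bu+2^{n-2}\xi^2t^2 .
\]
With $0$ in place of $\xi$, the same computation is valid for every $t\ge6$, because
$|Y|,|Z|<1$. By Theorem \ref{thm-density}A, therefore,
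\begin{equation}\label{eq-tail}
\phi_{n-1}(t)=\frac1{2t^2}\int_C(1+Y^2)\,d\bu
\qquad\text{for almost all }t\ge6 .
\end{equation}
The last two formulas give the first line of \eqref{eq-tilde}.
\end{proof}

\subsection{The density on the exceptional set}

\begin{lemma}\label{lm-in}
For almost all $t\in E$, we have
$\omega_n(\xi,t)=\widetilde\omega_n(\xi,t)+O(\xi)$.
\end{lemma}

\begin{proof}
a) Let $t\ge6$. Then $\sqrt Q<t+6\le2t$, so $t^{-2}<4\xi$. By \eqref{eq-h},
\eqref{eq-YZ} and \eqref{eq-tail}, both $h'(t)$ and $\phi_{n-1}(t)$ are $O(\xi)$.
Hence $\omega_n^*(\xi,t)$ and $\widetilde\omega_n(\xi,t)$ are both $O(\xi)$, and
Theorem \ref{thm-density}A applies.

b) Let $t<6$. In the integral $\omega_n(\xi,t)$, substitute $v_1=u_1+\xi t^{n-1}$
and $v_k=u_k$ for $k\ge2$. Then
\[
g(t)=\sum_{k=1}^{n-1}v_kt^k,\qquad
g'(t)=\sum_{k=1}^{n-1}kv_kt^{k-1}+(n-1)\xi t^{n-1}.
\]
The indicator is now exactly the one in \eqref{eq-phi}. So the integrand differs from
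that of \eqref{eq-phi} by $O(\xi)$, and the domain is $C$ translated by $O(\xi)$.
Both integrands are $O(1)$ on both cubes. Hence
$\omega_n(\xi,t)=\phi_{n-1}(t)+O(\xi)$. As $t<6\le\sqrt Q$, we also have
$\widetilde\omega_n(\xi,t)=\phi_{n-1}(t)+O(\xi^2)$.
\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The map $\alpha\mapsto-\alpha$ preserves algebraic integers, their degrees and their
heights. The function $\widetilde\omega_n$ is even in $t$, and $0$ does not have
degree $n$. So we may assume $I\subseteq(0,\infty)$. Since $E$ has measure at most
$30$, Lemmas \ref{lm-out} and \ref{lm-in} give
\[
\int_0^\infty\bigl|\omega_n(\xi,t)-\widetilde\omega_n(\xi,t)\bigr|\,dt\ll Q^{-1}.
\]
Inserting this in Theorem \ref{thm-density}B completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-total}]
By \eqref{eq-YZ} and \eqref{eq-tail}, $\phi_{n-1}(t)=2^{n-2}t^{-2}+O(t^{-4})$ for
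almost all $t\ge6$. Therefore
\begin{align*}
\int_0^\infty\bigl(\widetilde\omega_n(\xi,t)-\phi_{n-1}(t)\bigr)dt
&=\frac{2^{n-2}}{3\sqrt Q}+2^{n-1}\,\frac{Q+1-\sqrt Q}{Q}
-\int_{\sqrt Q}^\infty\phi_{n-1}(t)\,dt\\
&=2^{n-1}\Bigl(1-\frac4{3\sqrt Q}\Bigr)+O(Q^{-1}).
\end{align*}
By evenness and Theorem \ref{thm-main}, this settles the case $n\ge3$.

For $n=2$ and integer $Q$ we count directly among the $(2Q+1)^2$ polynomials
$x^2+ax+b$ of height at most $Q$. Put $A=\lfloor2\sqrt Q\rfloor+\frac12$. The number
with no real root is
\[
\sum_{|a|\le2\sqrt Q}\bigl(Q-\lfloor a^2/4\rfloor\bigr)
=2QA-\frac{A^3}{6}+O(\sqrt Q)=\frac83Q^{3/2}+O(\sqrt Q),
\]
where the last step uses that $2Qx-x^3/6$ is stationary at $x=2\sqrt Q$.

The reducible ones are $(x-r)(x-s)$ with $r,s\in\mathbb{Z}$, and $2Q+1$ of them have
$rs=0$. There are $4D(Q)$ ordered pairs with $1\le|rs|\le Q$, where
\[
D(Q)=\sum_{m=1}^{Q}\lfloor Q/m\rfloor=Q\ln Q+(2\gamma-1)Q+O(\sqrt Q)
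\]
by Dirichlet's formula \cite[Theorem 320]{HW}. Of these pairs, $O(\sqrt Q)$ have
$r=s$, and only $\pm(1,Q)$ and $\pm(Q,1)$ have $|r+s|>Q$. So there are
$2Q\ln Q+4\gamma Q+O(\sqrt Q)$ reducible polynomials.

Each remaining polynomial supplies two real quadratic integers. Thus
\[
\Omega_2(Q,\mathbb{R})=8Q^2-\frac{16}{3}Q^{3/2}-4Q\ln Q+8(1-\gamma)Q+O(\sqrt Q).
\]
This is the assertion, because $\phi_1(t)=\min(1,t^{-2})$ has integral $4$.
\end{proof}

\end{document}
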